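\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\gr}{\mathfrak}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Car}{\operatorname{Car}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\pf}{\operatorname{pf}\!\!\int}

\begin{document}

\title[Genuine group actions on dg-manifolds]{Genuine group actions on dg-manifolds and Exact Courant algebroids}
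\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Lie group $G$ act on a manifold $M$. Uribe showed that equivariant cohomology measures the obstruction to lifting the action of $T[1]G$ to an $\R[n]$-bundle over $T[1]M$, if the lift is allowed to have higher coherences. We study how many coherences are needed, and when there is an action in the ordinary sense. For proper actions the answer is the Leray filtration over the orbit space. For groups with finitely many components we bound the number of coherences, and we show that the bound is attained in every degree by all linear, all semisimple and all simply connected groups. Among all groups with finitely many components we list those for which equivariant cohomology is the only obstruction to an ordinary action. For Exact Courant algebroids they are the compact groups and the groups of dimension one. Without properness the obstruction is not topological.
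\end{abstract}

\maketitle

\section{Introduction}

A closed form $H$ of degree $n+1$ on a manifold $M$ defines an $\R[n]$-bundle $P_H$ over $T[1]M$ in the category of differential graded manifolds \cite{Severa}. For $n=1$ this is the infinitesimal version of a line bundle with connection. For $n=2$ it holds the same information as the Exact Courant algebroid twisted by $H$ \cite{Roytenberg,Uribe}. If a Lie group $G$ acts on $M$, a reduction procedure has to begin by lifting the action of $T[1]G$ from $T[1]M$ to $P_H$.

For compact groups and $n\le 2$ the lifting problem is topological; see \cite{HY,Mundet} for line bundles and \cite{BCG} for Courant algebroids. Uribe \cite{Uribe} treated all $G$ and all $n$. He related Getzler's model of equivariant cohomology \cite{Getzler} to the infinitesimal symmetries of $P_H$ by a Van Est map, defined a lift to be a cocycle of this model extending $H$, and concluded that the only obstruction is the extension of $[H]$ to $H^{n+1}_G(M)$. Such a cocycle satisfies the axioms of an action only up to a tower of homotopies, and we call it a \emph{coherent} action. When $T[1]G$ acts on $P_H$ in the ordinary sense we call the action \emph{genuine}.

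Our starting point is that the height of the tower is a grading of Getzler's complex, which we call the \emph{weight}. Genuine actions are the cocycles of weight at most $1$, and coherent actions are the cocycles of any weight, that is, of weight at most $n+1$. We refine Uribe's theorem by studying the least weight with which a class can be represented.

\vspace{0.3cm}

Suppose that $G$ has finitely many components, let $K$ be a maximal compact subgroup and let $r=\dim G/K$. Theorem \ref{thm bound} says that every class in $H^m_G(M)$ has weight at most
$$
w(G,m)=\begin{cases}\min(m,r)&\text{if $K$ is finite,}\\[2pt]
\big\lfloor \frac12(m+\min(m,r))\big\rfloor&\text{if }\dim K>0,\end{cases}
$$
and that this bound is attained for every $m$ if the identity component $G_0$ has a finite dimensional representation with discrete kernel. The examples come from invariant principal values on algebraic compactifications.

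For genuine actions no hypothesis on representations is needed. Theorem \ref{thm list} says that equivariant cohomology is the only obstruction to a genuine lift, on every $G$-manifold, exactly in three cases: $G_0$ is trivial or $\R$; $G$ is compact and $n\le2$; or $r=1$ and $n=1$.

In the other cases we describe what replaces it. For a proper action of any Lie group, Theorem \ref{thm Leray} identifies the weight filtration with the Leray filtration of the map $EG\times_GM\to M/G$. This classifies genuine actions, for all $n$, in topological terms. For non-proper actions Corollary \ref{cor criterion} gives an infinitesimal criterion, and Proposition \ref{prop not topological} shows that no topological one exists: of two topologically conjugate actions on a torus, one may lift while the other does not.

Section \ref{sec actions} introduces the weight and proves a Van Est isomorphism that respects it. Section \ref{sec proper} treats proper actions, section \ref{sec bound} the optimal bound and section \ref{sec list} the list of groups. In section \ref{sec Courant} we specialize to Exact Courant algebroids and compare with the literature.

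Two things are left open. If $G_0$ has no representation with discrete kernel, we show that weight at least $2$ occurs whenever $w(G,m)\ge2$, but not that $w(G,m)$ itself occurs. And Theorems \ref{thm bound} and \ref{thm list} do not cover groups with infinitely many components.

\section{Group actions on $\R[n]$-bundles over $T[1]M$}\label{sec actions}

In this section we locate the genuine actions inside Getzler's complex, and we replace that complex by a smaller one with the same weights.

Manifolds and Lie groups are second countable and need not be connected. Cohomology has real coefficients, and $n\ge1$. Actions are on the left. An element $X\in\g$ generates the vector field $X_M$, with contraction $\iota_X$ and Lie derivative $\LL_X$.

\subsection{The weight in Getzler's model}

The group $G$ acts on the right on $\Sym\g^*\otimes\Omega^\bullet M$ by $(f\cdot g)(X)=g^*f(\Ad_gX)$. Let $C(G,M)$ be the sum of the spaces of smooth maps
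$$f:G^p\to\Sym^j\g^*\otimes\Omega^iM$$
that vanish when one argument is the identity. Such a map has degree $p+2j+i$. The differential is $D=d+\iota+\bar d+\bar\iota$. Here $d$ and $\iota$ are $(-1)^p$ times the De Rham differential and the contraction $f(X)\mapsto\iota_Xf(X)$, and
\begin{align*}
\bar df(g_0,\dots,g_p)&=f(g_1,\dots,g_p)+\sum_{l=1}^p(-1)^lf(\dots,g_{l-1}g_l,\dots)\\
&\qquad+(-1)^{p+1}f(g_0,\dots,g_{p-1})\cdot g_p,\\
\bar\iota f(g_1,\dots,g_{p-1})(X)&=\sum_{l=0}^{p-1}(-1)^l\frac d{ds}\Big|_{0}f(g_1,\dots,g_l,e^{sX_l},g_{l+1},\dots,g_{p-1})(X),
\end{align*}
with $X_l=\Ad_{g_{l+1}\cdots g_{p-1}}X$. Getzler \cite[Thm.~2.2.3]{Getzler} proved that $C(G,M)$ is naturally quasi-isomorphic to the simplicial De Rham complex of the action. So it computes $H^*_G(M)=H^*(EG\times_GM)$. The projection to $p=j=0$ induces the restriction to $H^*(M)$.

We give $f$ the \emph{weight} $p+j$ and the \emph{coweight} $j+i$. Then $C(G,M)$ is a first quadrant double complex: $\delta=\bar d+\iota$ raises only the weight, and $d+\bar\iota$ raises only the coweight.

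\begin{definition}
For such a double complex $C$, let $T_kC$ be the subcomplex spanned by the elements of weight less than $k$ and the $\delta$-closed elements of weight $k$. Put $T_\infty C=C$. The \emph{weight} of a cohomology class of $C$ is the least $k$ such that the class comes from $T_kC$.
\end{definition}

The cocycles of $T_kC$ are exactly the cocycles of $C$ with no component of weight greater than $k$.

\begin{lemma}\label{lemma delta}
A map of double complexes that is a quasi-isomorphism for $\delta$ induces a quasi-isomorphism on every $T_k$.
\end{lemma}

\begin{proof}
The $\delta$-cohomology of $T_kC$ is that of $C$ in weights up to $k$, and it is zero above. Now compare the spectral sequences.
\end{proof}

The complexes $T_kC(G,M)$ are preserved by equivariant pullbacks and by restriction to closed subgroups. If $G$ acts trivially on a circle or an interval $Z$, then multiplication by forms on $Z$ and integration over $Z$ preserve the weight and commute with $\delta$ up to sign. So they preserve $T_k$ as well. In particular $H^*(T_kC(G,M))$ is invariant under smooth equivariant homotopies. We also get the following two facts.

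\begin{lemma}\label{lemma operations}
Let $L\subset G$ be a closed subgroup, $N$ an $L$-manifold and $c\in H_L^m(N)$.
\begin{enumerate}
\item The class corresponding to $c$ under the restriction isomorphism $H_G^m(G\times_LN)\cong H^m_L(N)$ has weight at least that of $c$.
\item The product of $c$ with the generator of $H^1(S^1)$ has the same weight as $c$.
\end{enumerate}
\end{lemma}

\subsection{Genuine actions}

The functions on $P_H$ form the algebra $\Omega^\bullet M\otimes\Sym[t]$ with $|t|=n$, and the homological vector field is $Q=d+H\partial_t$. The graded Lie group $T[1]G$ is the semidirect product of $G$ and the abelian group $\g[1]$. Hence its actions are described by the action of $G$ and by contraction operators (cf.\ \cite{Kostant} and \cite[Ch.~2]{GS}). We use this description as the definition.

\begin{definition}
A \emph{genuine action} on $P_H$ consists of automorphisms $\rho_g$ of the algebra of functions, smooth in $g$, and derivations $I_X$ of degree $-1$, linear in $X$. They extend $g^*$ and $\iota_X$, commute with $\partial_t$, and satisfy
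\begin{gather*}
Q\rho_g=\rho_gQ,\qquad \rho_h\rho_g=\rho_{gh},\qquad [Q,I_X]=\tfrac d{ds}\big|_0\rho_{\exp sX},\\
I_X\rho_g=\rho_gI_{\Ad_gX},\qquad I_X^2=0 .
\end{gather*}
The action is \emph{hamiltonian} if $\rho_gt=t$ for all $g$. Two genuine actions over $M$ are \emph{concordant} if they are the restrictions to $0$ and $1$ of a genuine action over $M\times\R$.
\end{definition}

Write $\rho_gt=t-B_g$ and $I_Xt=\xi(X)$, and put $\dot B(X)=\frac d{ds}|_0B_{\exp sX}$. The five axioms hold on forms. Evaluated on $t$ they read
\begin{equation}\label{eq action}
\begin{gathered}
H-g^*H=dB_g,\qquad B_{gh}=B_h+h^*B_g,\qquad \iota_XH+d\xi(X)+\dot B(X)=0,\\
\xi(X)-g^*\xi(\Ad_gX)=\iota_XB_g,\qquad \iota_X\xi(X)=0 .
\end{gathered}
\end{equation}
Differentiating the fourth equation along $g=\exp sY$ and using the third, we obtain
\begin{equation}\label{eq bracket}
\LL_Y\xi(X)+\xi([Y,X])=\iota_X\big(d\xi(Y)+\iota_YH\big).
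\end{equation}

\begin{proposition}\label{prop genuine}
Genuine actions on the bundles $P_H$ are the cocycles of degree $n+1$ of $T_1C(G,M)$, and their concordance classes form the group $H^{n+1}(T_1C(G,M))$. The action lifts genuinely to $P_H$ if and only if $[H]$ is the restriction of a class of weight at most $1$ in $H_G^{n+1}(M)$.
\end{proposition}

\begin{proof}
An element of degree $n+1$ and weight at most $1$ is a sum $z=H+B+\xi$. The components of $Dz=0$ are $dH=0$ and the equations \eqref{eq action}. Concordant actions are cohomologous in $T_1$ by homotopy invariance. Conversely, if $z_1-z_0=Dy$ with $y\in T_1$, then $z_0+D(sy)$ is a concordance, where $s$ is the coordinate of $\R$. Finally, the gauge transformation $t\mapsto t+\eta$ with $\eta\in\Omega^nM$ replaces $z$ by $z+D\eta$ and $H$ by $H+d\eta$.
\end{proof}

\begin{rem}\label{rem average}
Let $C\subset G$ be a compact subgroup and put $\eta=\int_CB_g\,dg$. Then $B_h=\eta-h^*\eta$ for $h\in C$. So after a gauge transformation we may assume that $B$ vanishes on $C$.
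\end{rem}

\subsection{A Van Est isomorphism in each weight}

Let $\Car_G(M)=(\Sym\g^*\otimes\Omega^\bullet M)^G\subset C(G,M)$ be the Cartan complex. On it the weight is the polynomial degree. For a second $G$-manifold $E$, let $W(E,M)$ be the complex $\Car_G(E\times M)$ with a different bigrading: an element of polynomial degree $j$ and of bidegree $(b,i)$ as a form on $E\times M$ has weight $j+b$ and coweight $j+i$.

\begin{theorem}\label{thm VanEst}
Suppose that $E$ is contractible and that $G$ acts properly on $E\times M$. Then there are isomorphisms
$$H^*(T_kC(G,M))\cong H^*(T_kW(E,M)),\qquad 0\le k\le\infty,$$
compatible with increasing $k$ and with the restriction to $H^*(M)$.
\end{theorem}

\begin{proof}
Give $C(G,E\times M)$ the weight $p+j+b$ and the coweight $j+i$. Split $d=d_E+d_M$ and $\iota=\iota_E+\iota_M$. We get a double complex with $\delta=\bar d+\iota_M+d_E$. Pullback and inclusion are maps of double complexes
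$$C(G,M)\longrightarrow C(G,E\times M)\longleftarrow W(E,M).$$
By Lemma \ref{lemma delta} it is enough to see that both are quasi-isomorphisms for $\delta$.

For the first, filter by $p+j$. The differential on the associated graded is $d_E$, and the Poincar\'e lemma with parameters applies. For the second, filter by $j+b$. The differential on the associated graded is $\bar d$. The differentiable cohomology of a proper action, with coefficients in the sections of an equivariant vector bundle, vanishes in positive degrees \cite[Prop.~1]{Crainic}. In degree zero it is the space of invariants. Both filtrations are finite in each degree.
\end{proof}

For a proper action we can take $E$ to be a point. If $G$ has finitely many components we can take $E=G/K\cong\R^r$, whatever the action on $M$. Evaluation at $o=eK$ then gives
$$W(G/K,M)\cong\big(\Lambda(\g/\gr k)^*\otimes\Sym\g^*\otimes\Omega^\bullet M\big)^K .$$
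Up to sign conventions this is the $K$-basic part of the complex $C^*(\g[1]\to\g,\Omega^\bullet M)$, the target of Uribe's Van Est map. The whole of that complex only computes $H^*(M)$ \cite{Kalkman}, whereas its $K$-basic part classifies the actions of each weight.

\begin{cor}\label{cor criterion}
Let $G$ have finitely many components. The action lifts genuinely to the bundles with a given class in $H^{n+1}(M)$ if and only if the class contains a $K$-invariant form $H$ that admits a $K$-equivariant linear map $\xi:\g\to\Omega^{n-1}M$ satisfying \eqref{eq bracket} and
$$\iota_X\xi(X)=0\quad(X\in\g),\qquad \iota_XH+d\xi(X)=0\quad(X\in\gr k).$$
\end{cor}

\begin{proof}
An element $z\in W(G/K,M)$ of degree $n+1$ and weight at most $1$ is a $K$-invariant triple $(H,\beta,\xi)$ with $\beta\in(\g/\gr k)^*\otimes\Omega^nM$. Consider the components of $Dz=0$. For $(j,b)=(2,0)$ we get $\iota_X\xi(X)=0$. For $(1,0)$ we get $\beta(X)=-\iota_XH-d\xi(X)$, which defines $\beta$ exactly when the right side vanishes on $\gr k$. For $(1,1)$, using the invariance of $z$, we get $\LL_Y\xi(X)+\xi([Y,X])=-\iota_X\beta(Y)$, which is \eqref{eq bracket}.

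If these three components vanish, then $Dz$ is an ordinary invariant form, and it is horizontal because $D^2=0$. It is therefore determined by its pullback to $\{o\}\times M$, which is $dH=0$. Now apply Theorem \ref{thm VanEst} and Proposition \ref{prop genuine}.
\end{proof}

\section{Proper actions and hamiltonian symmetries}\label{sec proper}

In this section $G$ is any Lie group acting properly on $M$. The vanishing theorem used above shows that the cocycle $B$ in \eqref{eq action} is a coboundary. So every genuine action is gauge equivalent to a hamiltonian one. We will compute all the weights from the map
$$\pi:EG\times_GM\to M/G .$$

\subsection{The local model}

\begin{lemma}\label{lemma local}
Let $L\subset G$ be compact and let $V$ be an open ball in an orthogonal representation of $L$. For $0\le k\le\infty$, restriction to the point $[e,0]$ gives an isomorphism
$$H^*(T_k\Car_G(G\times_LV))\cong\bigoplus_{j\le k}(\Sym^j\gr l^*)^L,$$
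where the $j$-th summand has degree $2j$.
\end{lemma}

\begin{proof}
The homotopy operator of the radial contraction preserves $T_k\Car_G$, so we may assume that $V$ is a point. Choose an $L$-invariant decomposition $\g=\gr l\oplus\gr p$. Then
$$\Car_G(G/L)=\big(\Sym\gr l^*\otimes\Sym\gr p^*\otimes\Lambda\gr p^*\big)^L,$$
and $\delta=\iota$ is the Koszul differential of the last two factors. Taking $L$-invariants is exact. Hence the restriction to $\Car_L(\mathrm{pt})=(\Sym\gr l^*)^L$ is a quasi-isomorphism for $\delta$, and Lemma \ref{lemma delta} applies.
\end{proof}

\subsection{The Leray filtration}

Let $\tau_{\le l}$ denote the canonical truncation of a complex of sheaves. The step $F^{m-l}$ of the Leray filtration of $H^m_G(M)$ is the image of $\HH^m(M/G;\tau_{\le l}R\pi_*\R)$.

\begin{theorem}\label{thm Leray}
For a proper action and all $k,m\ge0$ there are isomorphisms
$$H^m(T_kC(G,M))\cong H^m(T_k\Car_G(M))\cong\HH^m(M/G;\tau_{\le2k}R\pi_*\R),$$
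compatible with the maps to $H^m_G(M)$. In particular, a class in $H_G^m(M)$ has a Cartan representative of polynomial degree at most $k$ if and only if it has weight at most $k$, if and only if it lies in $F^{m-2k}$.
\end{theorem}

\begin{proof}
The first isomorphism is Theorem \ref{thm VanEst} with $E$ a point. For $U\subset M/G$ open, with preimage $M_U\subset M$, put
$$\mathcal C(U)=\Car_G(M_U),\qquad\mathcal T_k(U)=T_k\Car_G(M_U).$$
These are complexes of sheaves on the paracompact space $M/G$. Since $\iota$ is linear over functions, their terms are modules over the invariant smooth functions. Proper actions have slices and invariant partitions of unity \cite{Palais}. So the terms are fine sheaves, and global sections compute hypercohomology.

The inclusion $\Car_G(M_U)\subset C(G,M_U)$ and Getzler's comparison are quasi-isomorphisms that are natural in $U$. Hence $\mathcal C$ represents $R\pi_*\R$.

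Every orbit has a basis of neighbourhoods of the form $G\times_LV$. By Lemma \ref{lemma local}, the cohomology sheaves of $\mathcal T_k$ vanish above degree $2k$ and map isomorphically to those of $\mathcal C$ up to degree $2k$. Therefore both arrows in
$$\mathcal T_k\longleftarrow\tau_{\le2k}\mathcal T_k\longrightarrow\tau_{\le2k}\mathcal C$$
are quasi-isomorphisms, and they are compatible with the maps to $\mathcal C$.
\end{proof}

Let $\mathcal Z=R^2\pi_*\R$. Its stalk at the orbit of $x$ is $(\g_x^*)^{G_x}$.

\begin{cor}\label{cor proper}
For a proper action, the group $\mathcal A^n$ of concordance classes of genuine actions on $\R[n]$-bundles fits into an exact sequence
$$H^{n-2}(M/G;\mathcal Z)\to H^{n+1}(M/G)\to\mathcal A^n\to H^{n-1}(M/G;\mathcal Z)\to H^{n+2}(M/G).$$
The map $\mathcal A^n\to H_G^{n+1}(M)$ is bijective for $n\le2$. For $n=3$ it is injective, and its image consists of the classes that vanish on every orbit.
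\end{cor}

\begin{proof}
By Lemma \ref{lemma local}, $R^0\pi_*\R=\R$ and the odd direct images vanish. The sequence comes from the triangle $\R\to\tau_{\le2}R\pi_*\R\to\mathcal Z[-2]$. The cone of $\tau_{\le2}R\pi_*\R\to R\pi_*\R$ has no hypercohomology below degree $4$. In degree $4$ its hypercohomology is $H^0(M/G;R^4\pi_*\R)$.
\end{proof}

\begin{example}
Let $G=S^1$, with fixed set $F$. Restriction to $F$ identifies $\tau_{>2k}R\pi_*\R$ with $\bigoplus_{j>k}\R_F[-2j]$. So the weight of a class is the degree in $u$ of its restriction to $H^*_{S^1}(F)=H^*(F)[u]$, or zero if this restriction vanishes. A class comes from a genuine action if and only if this polynomial has degree at most $1$.
\end{example}

\section{The optimal number of coherences}\label{sec bound}

From now on $G$ has finitely many components unless we say otherwise, and $E=G/K$. We allow arbitrary actions, and we look for the largest weight that a class can have.

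\begin{theorem}\label{thm bound}
For every $G$-manifold $M$, every class in $H_G^m(M)$ has weight at most $w(G,m)$. If $G_0$ has a finite dimensional representation with discrete kernel, then for every $m$ there are a $G$-manifold $M$ and a class in $H^m_G(M)$ of weight exactly $w(G,m)$.
\end{theorem}

The hypothesis holds for linear groups, for semisimple groups by the adjoint representation, and for simply connected groups by Ado's theorem.

\subsection{The upper bound}

By Theorem \ref{thm VanEst} we may compute weights in $W(E,M)$. An element of degree $m$ has $2j+b\le m$ and $b\le\min(m,r)$. So its weight satisfies $j+b\le\frac12(m+\min(m,r))$.

If $K$ is finite, the action on $E\times M$ is proper with finite isotropy groups. By Theorem \ref{thm Leray} every class then has a representative with $j=0$, and its weight is at most $\min(m,r)$. This proves the first assertion.

\subsection{Principal values}

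To bound a weight from below we will construct a functional that vanishes on coboundaries and on elements of smaller weight.

Let $M$ be a compact oriented manifold. Let $\Delta\subset M$ be a normal crossings divisor, that is, a closed set given in suitable local coordinates by $x_1\cdots x_q=0$. A form on $M\setminus\Delta$ is \emph{moderate} if locally it extends smoothly after multiplication by a power of $x_1\cdots x_q$. The next lemma is the classical method of complex powers (cf.\ \cite{Atiyah}).

\begin{lemma}\label{lemma pf}
There is a linear functional $\pf$ on moderate forms of top degree that vanishes on differentials of moderate forms and equals the ordinary integral on forms with compact support in $M\setminus\Delta$. On forms with a fixed pole order it is locally a distribution applied to the numerator.
\end{lemma}

\begin{proof}
With a partition of unity, choose a smooth function $\sigma$ that is locally a positive function times $(x_1\cdots x_q)^2$. The integral $\int_M\sigma^s\omega$ converges for $\operatorname{Re}s\gg0$. The distributions $|x|^{2s}x^{-l}$ on $\R$, with $l$ an integer, continue meromorphically and have poles only where $2s$ is an odd integer \cite[Ch.~I, \S3]{GelfandShilov}. So the integral continues meromorphically and is holomorphic at $s=0$. Let $\pf\omega$ be its value there. For a moderate form $\beta$, Stokes' theorem and analytic continuation give
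$$\int_M\sigma^sd\beta=-s\int_M\sigma^s\,\frac{d\sigma}\sigma\wedge\beta .$$
The last integral is holomorphic at $s=0$, so $\pf d\beta=0$.
\end{proof}

\begin{lemma}\label{lemma modular}
If $\beta\in\Omega^{r-1}E$ satisfies $\LL_X\beta=\tr(\ad X)\beta$ for all $X\in\g$, then $d\beta$ vanishes at $o$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_r$ be a basis of a $K$-invariant complement $\gr p$ of $\gr k$. Evaluate on the vector fields that they generate. Since $[X_E,Y_E]=-[X,Y]_E$, we have
$$d\beta(X_1,\dots,X_r)=\sum_l(-1)^{l-1}(\LL_{X_l}\beta)(\dots\widehat{X}_l\dots)+\sum_{l<l'}(-1)^{l+l'}\beta([X_l,X_{l'}],\dots\widehat X_l\dots\widehat X_{l'}\dots).$$
At $o$ the second sum equals $-\sum_l(-1)^{l-1}c_l\,\beta(\dots\widehat X_l\dots)$, where $c_l$ is the trace of the $\gr p$-block of $\ad X_l$. As $\ad X_l$ maps $\gr k$ into $\gr p$, we have $c_l=\tr\ad X_l$. So the two sums cancel.
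\end{proof}

\subsection{Classes of maximal weight}

\begin{proposition}\label{prop sharp}
Let $G$ be connected and have a representation with discrete kernel. Let $j\ge0$, with $j=0$ if $K$ is trivial. Then there are a compact $G$-manifold $M$ and a class in $H_G^{r+2j}(M)$ of weight at least $r+j$.
\end{proposition}

\begin{proof}
If $j>0$, let $S\subset K$ be a circle and let $a\neq0$ lie in its Lie algebra $\gr s$. If $j=0$, let $S$ be trivial and $a=0$.

\smallskip
\noindent\emph{Step 1: the manifold.} We use standard facts on algebraic groups \cite{Borel,HochschildAlg}. Let $\mathbf G$ be the Zariski closure of the image of $G$, and regard $\g$ as a subalgebra of its Lie algebra $\hat\g$. By Chevalley's theorem $[\hat\g,\hat\g]\subset\g$, so $\mathbf G$ acts on $\g$. Let $\mathbf S$ be the Zariski closure of the image of $S$; its Lie algebra is $\gr s$. Choose a Levi subgroup $\mathbf R\subset\mathbf G$ containing $\mathbf S$.

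The quotient $\mathbf G/[\mathbf G,\mathbf G]\mathbf R$ is a vector group. The image of $G$ in it is connected and Zariski dense, so it consists of all the real points. Hence $\hat\g$ is the sum of $\g$ and the centre of the Lie algebra of $\mathbf R$. The central torus of $\mathbf R$ is isogenous over $\R$ to a product of one dimensional tori. Some of these generate a torus $\mathbf T$ with $\hat\g=\g\oplus\gr t$.

Put $\mathbf L=\mathbf T\mathbf S$ and $\mathbf Y=\mathbf G/\mathbf L$. The group $\mathbf L$ acts trivially on $\gr s$, and the tangent space of $\mathbf Y$ at the base point is $\g/\gr s$. This has three consequences.
\begin{itemize}
\item The orbit map $G/S\to\mathbf Y(\R)$ is a local diffeomorphism.
\item The formula $A(g\mathbf L)=\Ad_ga$ defines a regular equivariant map $A:\mathbf Y\to\g$. The vector field generated by $A(x)$ vanishes at $x$.
\item There is a nowhere vanishing regular form $\nu$ of top degree on $\mathbf Y$ with $g^*\nu=\chi(g)\nu$, where $\chi(g)=\det(\Ad_g|_\g)$. Indeed, $\mathbf L$ acts on $\g/\gr s$ with determinant $\chi$.
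\end{itemize}

Embed $\mathbf Y$ as an orbit in the projective space of a representation, and apply functorial resolution of singularities to its closure \cite[Ch.~3]{Kollar}. We get a smooth projective $\mathbf G$-variety $\overline{\mathbf Y}$ over $\R$ in which $\mathbf Y$ is the complement of a divisor with simple normal crossings over $\R$. Let $M$ be the orientation double cover of $\overline{\mathbf Y}(\R)$, and let $\Delta$ be the preimage of the divisor. The components of the divisor are smooth and defined over $\R$, so $\Delta$ is as in Lemma \ref{lemma pf}. The pullbacks of $A$ and $\nu$ are moderate. The action of $G$ lifts to $M$. Since $S$ is connected, the orbit map lifts to an equivariant local diffeomorphism $\varphi:G/S\to M\setminus\Delta$.

\smallskip
\noindent\emph{Step 2: the functional.} For $z\in W(E,M)$, $y\in E$ and $x\in M\setminus\Delta$, let $\zeta_b(z)(y,x)\in\Lambda^bT_y^*E$ be the part of bidegree $(b,0)$ of the form $z(A(x))$ at $(y,x)$. This section is $G$-invariant. Define
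$$\Lambda_b(z)=\pf_M\zeta_b(z)\,\nu\ \in\ \Omega^bE .$$
By Lemma \ref{lemma pf}, the principal value commutes with derivatives along $E$ and vanishes on Lie derivatives along $M$. Therefore
$$\LL_X\Lambda_b(z)=-\pf(\LL_{X_M}\zeta_b(z))\,\nu=\pf\zeta_b(z)\,\LL_{X_M}\nu=\tr(\ad X)\Lambda_b(z).$$

Next we compute $\zeta_r(Dz)$. The operators $d_M$ and $\iota_E$ cannot produce bidegree $(r,0)$. The contribution of $\iota_M$ vanishes because $A(x)_M$ vanishes at $x$. Thus $\zeta_r(Dz)=d_E\zeta_{r-1}(z)$ and $\Lambda_r(Dz)=d\Lambda_{r-1}(z)$. By Lemma \ref{lemma modular}, the functional $\lambda(z)=\Lambda_r(z)(o)$ vanishes on coboundaries.

In degree $r+2j$, the functional only involves the component of polynomial degree $j$ and bidegree $(r,0)$, which has weight $r+j$. By Theorem \ref{thm VanEst}, it remains to find a cocycle of this degree with $\lambda(z)\ne0$.

\smallskip
\noindent\emph{Step 3: the class.} The group $S$ acts linearly on a small ball around $o\in E$. Let $\theta\in\Car_S(E)$ be an equivariant Thom form of degree $r$ with compact support in this ball \cite{MQ}. Multiplying it by a polynomial of degree $j$ on $\gr s$, we get a compactly supported cocycle $\theta'$ of degree $r+2j$ with $\int_E\theta'(a)=1$.

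Restriction to $E\times\{eS\}$ gives a map $\Car_G(E\times G/S)\to\Car_S(E)$. It comes from a map of complexes of fine sheaves on $E/S$, which is a quasi-isomorphism by Lemma \ref{lemma local}. So it is an isomorphism on cohomology with compact supports in $E/S$. Hence there is a cocycle $z_0\in\Car_G(E\times G/S)$ of degree $r+2j$, with compact support modulo $G$, such that
$$\int_{E\times\{eS\}}z_0(a)=1 .$$
As $G$ acts properly on $E$, the support of $z_0$ is proper over $E$. So summation over the fibres of $\mathrm{id}\times\varphi$ sends $z_0$ to a smooth cocycle $z\in W(E,M)$, which vanishes near $E\times\Delta$.

Write the part of bidegree $(r,0)$ of $z_0(\Ad_ga)$ at $(y,gS)$ as $f(y,gS)\,\mathrm{vol}_E$, where $\mathrm{vol}_E$ is an invariant volume form. The function $f$ is $G$-invariant. Let $dg$ be a left Haar measure. Up to a nonzero constant, $\varphi^*\nu$ is the image of $\chi(g)dg$, and $\chi(g)dg$ is the image of $dg$ under inversion. So, up to nonzero constants, $\lambda(z)$ equals
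$$\int_Gf(o,gS)\chi(g)\,dg=\int_Gf(g^{-1}o,eS)\chi(g)\,dg=\int_Gf(go,eS)\,dg .$$
The last integral is a nonzero multiple of $\int_{E\times\{eS\}}z_0(a)=1$.
\end{proof}

For degrees below $r$ we need subgroups. Write $r(G)=\dim G/K$.

\begin{lemma}\label{lemma chain}
A connected Lie group $G$ has closed connected subgroups $L$ with any prescribed value of $r(L)$ between $0$ and $r(G)$.
\end{lemma}

\begin{proof}
Let $L$ be closed and connected, and choose maximal compact subgroups $K_L\subset K$. Then $K/K_L\to G/L$ is a homotopy equivalence. So if $G/L$ is the product of a closed manifold and $\R^\epsilon$, that manifold has dimension $\dim K/K_L$, and $r(G)-r(L)=\epsilon$. By induction on the dimension, it suffices to find such an $L\ne G$ with $\epsilon\le1$ whenever $G$ is nontrivial.

If $G$ is solvable it maps onto $\R$ or $S^1$, and we take the identity component of the kernel. Otherwise $G$ maps onto a simple group with trivial centre and Iwasawa decomposition $K'A'N'$. We take the identity component of the preimage of $A'N'$. Then $G/L$ is a connected covering of the compact group $K'$. The centre of $K'$ has dimension at most $1$, so this covering has the required form.
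\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm bound}]
If $m<r$, choose a closed connected subgroup $L$ with $r(L)=m$ and put $j=0$. If $m\ge r$, let $L=G_0$; put $j=\lfloor(m-r)/2\rfloor$ if $\dim K>0$, and $j=0$ otherwise. In all cases $r(L)+j=w(G,m)$ and $r(L)+2j\le m$. Apply Proposition \ref{prop sharp} to $L$. By Lemma \ref{lemma operations}, we can raise the degree to $m$ by multiplying with circles, and then induce to $G$, without lowering the weight.
\end{proof}

\section{When equivariant cohomology is the only obstruction}\label{sec list}

A class of weight $2$ might have the same restriction to $M$ as a class of weight $1$. So Theorem \ref{thm bound} does not yet show that a given bundle fails to carry a genuine action. In this section we show that this failure does occur whenever $w(G,n+1)\geq 2$, with no hypothesis on the representations of $G$.

\begin{theorem}\label{thm list}
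For a Lie group $G$ with finitely many components and $n\ge1$, the following are equivalent.
\begin{enumerate}
\item For every $G$-manifold $M$, every class in $H_G^{n+1}(M)$ comes from a genuine action.
\item For every $G$-manifold $M$, the action lifts genuinely to $P_H$ whenever $[H]\in H^{n+1}(M)$ extends to $H^{n+1}_G(M)$.
\item One of the following holds: $G_0$ is trivial or isomorphic to $\R$; $G$ is compact and $n\le2$; or $\dim G/K=1$ and $n=1$.
\end{enumerate}
\end{theorem}

Condition (3) says that $w(G,n+1)\le1$, so it implies (1) by Theorem \ref{thm bound}. Proposition \ref{prop genuine} shows that (1) implies (2).

Call the pair $(G,n)$ \emph{obstructed} if (2) fails. Suppose that $(L,n)$ is obstructed on $N$. If $L$ is closed in $G$, then $(G,n)$ is obstructed on $G\times_LN$, because the equivariant class extends and genuine actions restrict to $N$. Also $(L,n+1)$ is obstructed on $N\times S^1$, because genuine actions can be integrated over the circle. So we only need a few minimal examples.

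\subsection{Four obstructed actions}

\begin{example}\label{ex S4}
\emph{The pair $(S^1,3)$.} Let $S^1$ act on $S^4\subset\mathbb C^2\oplus\R$ by scalar multiplication on $\mathbb C^2$. The generator of $H^4(S^4)$ extends equivariantly, since the Serre spectral sequence is concentrated in even degrees. By Remark \ref{rem average}, a genuine action would give a Cartan cocycle $H+\xi$ with no component of form degree $0$. The fixed points are isolated, so the localization formula \cite{AB} gives $\int H=0$. This is a contradiction.
\end{example}

\begin{example}\label{ex S2S1}
\emph{The pair $(S^1\times\R,2)$.} On $N=S^2\times S^1$, let the generator $a$ of $S^1$ rotate the sphere and let the generator $b$ of $\R$ rotate the circle. The generator of $H^3(N)$ extends equivariantly, because it does so for the maximal compact subgroup $S^1$.

Given a genuine action, we may assume that $B$ vanishes on $S^1$. Then $H$ is $S^1$-invariant and $\iota_aH=-d\xi(a)$. On the two circles $\{\text{pole}\}\times S^1$ the field $a_N$ vanishes, so $\iota_b\xi(a)=-\iota_a\xi(b)=0$ there. Thus $\xi(a)$ pulls back to zero on both circles. By Stokes' theorem, $\iota_aH$ has integral zero over $\text{meridian}\times S^1$. This integral is a nonzero multiple of $\int_NH$, a contradiction.
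\end{example}

Let $\Aff$ be the group of maps $x\mapsto\alpha x+\gamma$ with $\alpha>0$. In the next two examples $n=1$, and $L$ is a Lie group that maps onto $\R^2$ or $\Aff$ with compact kernel $C$. It acts through this contractible quotient on a connected manifold $N$, so every class extends equivariantly. Given a genuine action, we may assume that $B$ vanishes on $C$. Then \eqref{eq action} shows that $\xi(X)$ is constant for $X\in\gr c$. Equation \eqref{eq bracket} becomes
\begin{equation}\label{eq n=1}
H(a_N,b_N)=a_N\xi(b)-b_N\xi(a)+\xi([a,b]),\qquad a,b\in\gr l .
\end{equation}

\begin{example}\label{ex R2}
\emph{The quotient $\R^2$.} Let $N=(\R/\Z)^3$, with coordinates $x,y,s$. Let $a,b\in\gr l$ lift a basis of $\R^2$ and act by $a_N=\cos(2\pi s)\partial_x$ and $b_N=\partial_y$. Suppose that $H$ is cohomologous to $dx\wedge dy$. Integrating \eqref{eq n=1} over a torus on which $s$ is constant gives $\cos(2\pi s)=\xi([a,b])$. The right side is constant because $[a,b]\in\gr c$, a contradiction.
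\end{example}

\begin{example}\label{ex Aff}
\emph{The quotient $\Aff$.} Let $\Aff$ act on $N=\R P^1\times\R/\Z$ by
\begin{equation}\label{eq Aff}
(x,\vartheta)\mapsto(\alpha x+\gamma,\ \vartheta+\log\alpha).
\end{equation}
Choose $a,b\in\gr l$ with $a_N=x\partial_x+\partial_\vartheta$ and $b_N=\partial_x$. Then $[a,b]-b\in\gr c$, so $\xi([a,b])=\xi(b)+\kappa$ for a constant $\kappa$. Define smooth functions on $\R P^1$ by
$$f=\kappa+\int\xi(b)\,d\vartheta,\qquad h=\int\xi(a)\,d\vartheta .$$
By \eqref{eq n=1} we have $\int H(a_N,b_N)\,d\vartheta=(xf-h)'$. Since $f$ and $h$ are smooth functions of $1/x$ near $\infty$, it follows that
$$\pm\int_{|x|\le R}H=R\big(f(R)+f(-R)\big)-h(R)+h(-R)=2Rf(\infty)+O(1/R).$$
The left side tends to $\pm\int_NH$. Hence $f(\infty)=0$ and $\int_NH=0$. So no nonzero class in $H^2(N)$ carries a genuine action.
\end{example}

\subsection{The list of groups}

\begin{lemma}\label{lemma structure}
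Let $J$ be a connected Lie group of dimension at least $2$ with no nontrivial compact connected normal subgroup. Then $J$ has a closed subgroup isomorphic to $\R^2$ or to $\Aff$.
\end{lemma}

\begin{proof}
The nilradical $U$ is closed. Its maximal compact subgroup is connected and characteristic, hence trivial, so $U$ is simply connected. If $\dim U\ge2$, then $\gr u$ has a two dimensional abelian subalgebra, which exponentiates to a closed copy of $\R^2$.

Suppose that $\dim U=1$ and that $\gr u$ is not central. Then $J$ acts on $\gr u$ by a nontrivial character. Choose $X$ with $\ad X|_{\gr u}=1$. The subgroup $\exp(\R X)U\cong\Aff$ is closed, because the character recovers the coordinate along $X$.

In the remaining case $\gr u$ is central and has dimension at most $1$. The bracket of $\gr j$ with its radical lies in $\gr u$, so the radical is nilpotent and equals $\gr u$. Thus $\gr j$ is the direct sum of $\gr u$ and a nonzero semisimple ideal. This ideal is not of compact type, since it would then generate a compact normal subgroup. A restricted root therefore gives $X,Y$ with $[X,Y]=Y\neq 0$ and $\ad X$ diagonalizable over $\R$.

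We obtain a homomorphism $\Aff\to J$. Its composite with $\Ad$ is injective, because $\Aff$ has trivial centre. In a suitable basis this composite takes values in the triangular matrices with positive diagonal, and all analytic subgroups of that group are closed \cite{Hochschild}. So $\Aff\to J$ is proper and injective.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm list}]
Assume that (3) fails. Let $C$ be a compact connected normal subgroup of $G_0$ of the largest dimension. Then $G_0/C$ has no nontrivial subgroup of this kind.

If $\dim G_0/C\ge2$, let $L\subset G_0$ be the preimage of the subgroup given by Lemma \ref{lemma structure}. By Example \ref{ex R2} or \ref{ex Aff} the pair $(L,1)$ is obstructed, and hence so is $(G,n)$.

Otherwise $G_0/C$ is trivial or $\R$. Since (3) fails, $C$ is nontrivial and contains a circle. If $G_0=C$, then $n\ge3$ and Example \ref{ex S4} applies. If $G_0/C=\R$, then $n\ge2$. The automorphisms of $C$ in the identity component of its automorphism group are inner, so some $X\in\g\setminus\gr c$ centralizes $C$. Thus $G_0\cong C\times\R$ contains a closed copy of $S^1\times\R$, and Example \ref{ex S2S1} applies.
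\end{proof}

\subsection{Dependence on the smooth structure}

By Theorem \ref{thm Leray}, the existence of a genuine lift of a proper action is invariant under equivariant homeomorphisms. Properness cannot be omitted.

\begin{proposition}\label{prop not topological}
For every $n\ge1$ there are two topologically conjugate smooth actions of $\Aff$ on the torus of dimension $n+1$ such that, for the bundle given by a generator of the top cohomology, one action lifts genuinely and the other does not.
\end{proposition}

\begin{proof}
Multiplication by circles and integration over them reduce us to $n=1$. Example \ref{ex Aff} gives the action that does not lift.

For the other action, keep the formula \eqref{eq Aff} but change the smooth structure of $\R\cup\{\infty\}$, using $s=\operatorname{sign}(x)(\log|x|)^{-1/2}$ as the coordinate at $\infty$. The function $1/x=\operatorname{sign}(s)e^{-1/s^2}$ is smooth. Near $\infty$ the action is
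$$s\mapsto s\big(1+s^2\log(\alpha+\gamma/x)\big)^{-1/2},$$
so it is smooth. The identity map is a topological conjugacy between the two actions.

Let $\phi(x)$ be smooth, equal to $0$ for $x\le1$ and to $1$ for $x\ge2$. On the open cylinder $\R\times\R/\Z$ put $\eta=\phi\,d\vartheta-d(\phi\log x)$. Then $D\eta=H+B+\xi$ is a genuine action over the cylinder, and $H=d\phi\wedge d\vartheta$ has compact support and integral $1$. Let $g=(\alpha,\gamma)$ range over a compact set. For $x\ll0$, both $B_g$ and $\xi$ vanish. For $x\gg0$ we have
$$B_g=d\log(\alpha+\gamma/x),\qquad\xi(a)=0,\qquad\xi(b)=-1/x .$$
The function equal to $e^{-1/s^2}$ for $s>0$ and to $0$ for $s\le0$ is smooth. So $H$, $B$ and $\xi$ extend smoothly to the torus, where \eqref{eq action} holds by continuity.
\end{proof}

\section{Group actions on Exact Courant algebroids}\label{sec Courant}

We finish with the case $n=2$, and with the relation of our results to earlier ones.

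\subsection{Genuine actions on Exact Courant algebroids}

The vector fields of degree $-1$ on $P_H$ are the sections of $TM\oplus T^*M$. Their bracket is the pairing, and their derived bracket is the $H$-twisted Courant--Dorfman bracket \cite{Uribe}. So a genuine action is an action of $G$ by automorphisms of the Courant algebroid that is generated by an equivariant isotropic family of sections $X_M+\xi(X)$. These are the isotropic trivially extended actions of \cite{BCG}. Corollary \ref{cor proper} and Theorem \ref{thm list} give the following.

\begin{cor}
For a proper action of any Lie group, genuine actions on Exact Courant algebroids over $M$ are classified up to concordance by $H^3_G(M)$, and each is hamiltonian in some splitting.

For a group $G$ with finitely many components, the equivariant extension of the \v Severa class guarantees a genuine action on every $G$-manifold if and only if $G$ is compact or $\dim G\le1$.
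\end{cor}

\subsection{Comparison with other results in the literature}

The case $k=\infty$ of our framework is the obstruction theory of \cite{Uribe}. The weight corresponds to the simplicial degree in the Bott--Shulman--Stasheff complex, whose horizontal cohomology was studied by Bott, Getzler, and Arias Abad and Crainic \cite{AC2}. The proof of Theorem \ref{thm VanEst} adapts the classical argument of Van Est \cite{VanEst}. A Van Est isomorphism onto the full Weil algebra, under connectivity hypotheses, is proved in \cite{AC1}.

Cartan cocycles of polynomial degree at most $1$ are the one-step extensions used to construct homotopy moment maps \cite{CFRZ}. Obstructions to equivariant extensions were studied in \cite{FS}. The case $k=0$ of Theorem \ref{thm Leray} is Koszul's theorem on basic forms \cite{Koszul}. For tori, the sections of $\mathcal Z$ are the assignments of Ginzburg, Guillemin and Karshon \cite{GGK}. Models of equivariant cohomology built on the orbit space also appear in \cite{AM}. Detecting top degree relative Lie algebra cohomology by an invariant functional, as we do in Proposition \ref{prop sharp}, is a known device; see for instance \cite[Lemma 11.1]{BMR}.

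For non-compact groups, Garc\'ia-Compe\'an, Paniagua and Uribe \cite{GPU} placed the cohomology of the Cartan complex on an edge of a spectral sequence. They showed that the extension problem for the WZW term of $SL(N,\R)$ is topological. Theorem \ref{thm list} shows that for $N\ge2$ this does not extend to all $SL(N,\R)$-manifolds.

The note \cite{AU}, in its arXiv version, announces that the cohomology of the Cartan complex surjects onto $H_G^*(M)$ for every connected group. For $n\le2$ this would contradict Theorem \ref{thm list}. The statement fails already for $\R$ acting on $S^1$ by rotations. The invariant $1$-forms are the multiples of $d\vartheta$, and $\iota\,d\vartheta\neq0$. So the Cartan complex has no cohomology in degree $1$, whereas $H^1_\R(S^1)=\R$.

\end{document}
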